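\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\newcommand{\cplx}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remintro}[thmintro]{Remark}

\title{{\bf Rationality problems and \\ rational splitting fields of symbols}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asok proved that for each $n \geq 2$ there is a unirational complex variety whose unramified cohomology vanishes in positive degrees below $n$ and is non-zero modulo $2$ in degree $n$. We give a short proof. Our variety becomes rational over $\cplx$ once the generic point of a single Pfister quadric is adjoined to its function field, so the vanishing requires no computation of residues. The non-vanishing comes from Hensel's lemma. It also yields, for all $n,\ell \geq 2$, a unirational variety with an unramified class of degree $n$ and order $\ell$.
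\end{abstract}

\section{Introduction}
Let $K$ be a function field over $\cplx$. A class in the Galois cohomology group $H^i(K,\mu_m^{\otimes i})$ is \emph{unramified} if it extends over every discrete valuation ring of $K$ containing $\cplx$. Such classes form a subgroup $H^i_{ur}(K,\mu_m^{\otimes i})$, also written $H^i_{ur}(X,\mu_m^{\otimes i})$ when $X$ is a smooth projective model of $K$. For $i>0$, a non-zero element of this group obstructs stable rationality.

Colliot-Th\'el\`ene and Ojanguren \cite{CTO} introduced these groups and found a unirational variety for which the first obstruction appears in degree $3$. Peyre \cite{Peyre} constructed classes of degree $4$. Asok \cite[Theorems 1 and 4.2]{Asok} then showed that the first obstruction can appear in any degree $n \geq 2$. We reprove his theorem, and determine the group in degree $n$ as well.

\begin{thmintro}[See Theorem \ref{thm:main}]
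\label{thmintro:main}
Let $n \geq 2$. There is a unirational smooth projective complex variety $X$ such that $H^i_{ur}(X,\mu_m^{\otimes i}) = 0$ for all $0<i<n$ and all $m \geq 2$, while $H^n_{ur}(X,\mu_2^{\otimes n}) \cong \Z/2$. Consequently $X$ is neither stably rational nor $\aone$-connected.
\end{thmintro}

Asok uses a product of $\binom{2n}{n}-1$ quadrics over a rational field. For the vanishing, he identifies the relative unramified cohomology of a small Pfister quadric in low degrees with the cohomology of the ground field. This needs an injectivity theorem of Orlov-Vishik-Voevodsky \cite{OVV} and a further surjectivity theorem, also proved with motivic cohomology \cite[Theorem 2.5]{Asok}. He then puts the quadric in normal form at each valuation, compares residues, and inducts on the number of factors. For the non-vanishing, he combines a criterion of Peyre with the kernel computed in \cite{OVV} in degree $n$. Schreieder later gave smaller examples \cite{SchQuadric} and an elementary method for non-vanishing \cite{SchSlopes,SchTorsion}. The lower-degree vanishing in \cite[Remark 38]{SchQuadric} is, however, deduced from Asok's argument.

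We obtain the vanishing by passing to a larger field instead of descending to a smaller one. An unramified class of positive degree dies in every extension of $K$ that is purely transcendental over $\cplx$. We choose $K$ so that $K(Q)$ is such an extension, where $Q$ is the small Pfister quadric of a symbol of length $n$. Injectivity for this one quadric finishes the argument. The surjectivity theorem, the normal forms, the comparison of residues, the induction on factors and Peyre's criterion all disappear. We do still quote Theorem \ref{thm:ovv}, a general result on quadrics over arbitrary fields that rests on the Milnor conjecture and is also used by Asok. It is the only deep input, and we use it only for upper bounds.

We have not found this vanishing argument in the literature, but the other ingredients have close precedents. Altering one coefficient of a Pfister form by a function that is a square along the ramification locus is the idea of \cite[\S 4]{SchSlopes}, which was inspired by Hassett-Pirutka-Tschinkel \cite{HPT}; see also \cite[\S 4]{AuelSuresh} and \cite[Proposition 2.4]{Hotchkiss}. Proving non-vanishing by degenerating a constant is due to Gabber \cite[Appendice]{CTGabber}, and to Schreieder \cite[\S 6]{SchSlopes} for quadric bundles; see also \cite[\S 3]{AuelSuresh}. We shorten this part by imposing one equation for each variable, so that each valuation is handled by Hensel's lemma alone.

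\begin{remintro}
Theorem 1 of \cite{Asok} is worded for $n>0$ and $i<n$, but must be read with $n \geq 2$, as in the abstract there, and with $i>0$. Indeed, $H^0_{ur}$ is never zero, and $H^1_{ur}$ vanishes for a unirational smooth projective complex variety because such a variety is simply connected.
\end{remintro}

For odd primes $\ell$, Asok \cite[Theorem 3]{Asok} used Rost varieties and the Bloch-Kato conjecture to construct rationally connected varieties with a non-zero unramified class of degree $n$ modulo $\ell$. Schreieder \cite[Theorem 1.4]{SchTorsion} gave an elementary construction when $2^n > \ell$. Our non-vanishing argument covers all cases, is also elementary, and gives unirational varieties.

\begin{thmintro}[See Theorem \ref{thm:ell}]
For all integers $n,\ell \geq 2$, some unirational smooth projective complex variety $X$ of dimension $n\ell$ has an element of order $\ell$ in $H^n_{ur}(X,\mu_\ell^{\otimes n})$.
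\end{thmintro}

\section{Unramified cohomology and Pfister quadrics}
All fields contain $\cplx$, so the roots of unity $e^{2\pi \sqrt{-1}/m}$ identify $\mu_m^{\otimes i}$ with $\Z/m$ when convenient. The \emph{symbol} $(a_1,\ldots,a_n) \in H^n(F,\mu_m^{\otimes n})$ is the cup product of the Kummer classes of $a_1,\ldots,a_n \in F^*$. A subscript denotes extension of scalars. This section collects the results that we quote.

\subsubsection*{Standard facts}
For the first three facts, see \cite[\S 1]{CTO} and \cite[\S\S 2--4]{CTPurity}. The last is \cite[Proposition 3.5 and Lemma 4.7]{AsokBir}.
\begin{itemize}
\item[(a)] Restriction along an inclusion of function fields over $\cplx$ preserves unramified classes. A purely transcendental extension of $\cplx$ has no non-zero unramified class of positive degree.
\item[(b)] A class is unramified at a discrete valuation $\nu$ of $K$ if and only if its residue is zero. The residue factors through the completion $K_\nu$, so a class that dies in $K_\nu$ is unramified at $\nu$.
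\item[(c)] Restriction from $F$ to $F((s))$, or to a purely transcendental extension of $F$, is injective on cohomology.
\item[(d)] If a smooth projective complex variety is stably rational or $\aone$-connected, then its unramified cohomology vanishes in positive degrees.
\end{itemize}

\subsubsection*{Pfister forms and the theorem of Orlov-Vishik-Voevodsky}
Put $\pf{a_1,\ldots,a_n} = \langle 1,-a_1 \rangle \otimes \cdots \otimes \langle 1,-a_n \rangle$. We use two classical facts.
\begin{itemize}
\item[(e)] A smooth quadric of positive dimension with a rational point is rational.
\item[(f)] If $\pf{a_1,\ldots,a_n}$ is isotropic, then it is hyperbolic \cite[Theorem X.1.7]{Lam}, and the symbol $(a_1,\ldots,a_n)$ is zero modulo $2$ \cite[Main Theorem 3.2]{EL}.
\end{itemize}
For $n \geq 2$, the \emph{small Pfister quadric} of $a_1,\ldots,a_n \in F^*$ is the projective quadric defined by $\pf{a_1,\ldots,a_{n-1}} \perp \langle -a_n \rangle$.

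\begin{thm}[{\cite[Corollary 7.5]{Voevodsky}, \cite[Theorems 2.1 and 4.2]{OVV}}]
\label{thm:ovv}
For every field $F$ of characteristic $0$, the group $H^i(F,\Z/2)$ is generated by symbols. If $Q$ is the small Pfister quadric of $a_1,\ldots,a_n \in F^*$, then $H^i(F,\Z/2) \to H^i(F(Q),\Z/2)$ is injective for $i<n$, and its kernel is generated by $(a_1,\ldots,a_n)$ for $i=n$.
\end{thm}

The kernel in degree $n$ serves only to show that the group in Theorem \ref{thmintro:main} is no larger than $\Z/2$. The following consequence is needed only for $m \neq 2$.

\begin{cor}
\label{cor:allm}
With $Q$ as above, $H^i(F,\Z/m) \to H^i(F(Q),\Z/m)$ is injective for all $i<n$ and all $m \geq 1$.
\end{cor}

\begin{proof}
The quadric has a point over an extension of degree at most $2$. By (e), (c) and corestriction, the kernel is killed by $2$, which settles odd $m$. Let $m = 2m'$. Symbols modulo $2$ lift to symbols modulo $m$, so for every field $E$ the sequence
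\[
0 \longrightarrow H^i(E,\Z/m') \longrightarrow H^i(E,\Z/m) \longrightarrow H^i(E,\Z/2) \longrightarrow 0
\]
is exact. Compare $E=F$ with $E = F(Q)$ and induct on $m$.
\end{proof}

\section{A vanishing result}
From now on, fix $n \geq 2$ and put
\[
k = \cplx(x_1,\ldots,x_n), \qquad \alpha = (x_1,\ldots,x_n), \qquad \varphi = \pf{x_1,\ldots,x_n} = \langle 1 \rangle \perp \varphi'.
\]
Thus $\varphi'$ is the diagonal form with entries $\prod_{j \in J}(-x_j)$, where $J$ runs over the non-empty subsets of $\{1,\ldots,n\}$.

\begin{thm}
\label{thm:vanishing}
Let $Y$ be a finite product of smooth projective quadrics over $k$, each defined by a form containing $\varphi'$ as a subform, and let $K = k(Y)$. Then $K$ is unirational over $\cplx$, and $H^i_{ur}(K,\mu_m^{\otimes i}) = 0$ for all $0<i<n$ and all $m \geq 2$. Moreover, $H^n_{ur}(K,\mu_2^{\otimes n}) \subset \{0,\alpha_K\}$.
\end{thm}

\begin{proof}
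Suppose that $L$ is an extension of $k$ which is purely transcendental over $\cplx$ and makes $\varphi$ isotropic. By (f), $\varphi_L$ has a totally isotropic subspace of dimension $2^{n-1} \geq 2$. This subspace meets the hyperplane underlying $\varphi'_L$ non-trivially, so each factor of $Y$ has an $L$-point. By (e), the field $L(Y)$ is purely transcendental over $L$, hence over $\cplx$.

One such field is $L = \cplx(\sqrt{x_1},x_2,\ldots,x_n)$. Then $L(Y)$ is a finite extension of $K$, which proves unirationality.

Another is $L = k(Q)$, where $Q$ is the small Pfister quadric of $x_1,\ldots,x_n$. Indeed, $Q$ is defined by a subform of $\varphi$, so $\varphi_L$ is isotropic. An affine chart of $Q$ has the equation
\[
x_n = \pf{x_1,\ldots,x_{n-1}}(y_1,\ldots,y_{2^{n-1}}),
\]
so $L = \cplx(x_1,\ldots,x_{n-1},y_1,\ldots,y_{2^{n-1}})$ is purely transcendental over $\cplx$. It follows that
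\[
K(Q) = k(Y \times Q) = L(Y)
\]
is purely transcendental over $\cplx$. By (a), every unramified class of $K$ of positive degree dies in $K(Q)$. Now apply Theorem \ref{thm:ovv} and Corollary \ref{cor:allm} with $F = K$.
\end{proof}

\section{A non-vanishing result}
Fix an integer $\ell \geq 2$ and a transcendental number $t \in \cplx$, and put
\[
g_j = 1 + t x_j + x_j^{\ell} \qquad (1 \leq j \leq n).
\]
We now regard $\alpha$ as an element of $H^n(k,\mu_\ell^{\otimes n})$. It has order $\ell$, because its iterated residue along $x_n = 0, \ldots, x_1 = 0$ is $\pm 1 \in \Z/\ell$.

\subsubsection*{A criterion}
Near $x_j = 0$ and $x_j = \infty$, the function $g_j$ is an $\ell$-th power. Near $t = \infty$, it is $x_j$ times an $\ell$-th power. The first property will make $\alpha$ unramified, and the second will keep it non-zero.

\begin{prop}
\label{prop:criterion}
Let $Y$ be a geometrically integral $k$-variety with function field $K$. Assume that the following hold for every field extension $E/k$:
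\begin{itemize}
\item[i)] if $Y(E) \neq \emptyset$ and some $g_j$ is an $\ell$-th power in $E$, then $\alpha_E = 0$;
\item[ii)] if every $g_j/x_j$ is an $\ell$-th power in $E$, then $Y_E$ is rational over $E$.
\end{itemize}
Then $\alpha_K$ belongs to $H^n_{ur}(K,\mu_\ell^{\otimes n})$ and has order $\ell$.
\end{prop}

\begin{proof}
Let $\nu$ be a discrete valuation of $K$ that is trivial on $\cplx$. If all the $x_j$ are units, then $\alpha_K$ extends over the valuation ring. Otherwise, choose $j$ with $\nu(x_j) \neq 0$. If $\nu(x_j)>0$ then $g_j$ is congruent to $1$ modulo the maximal ideal, and if $\nu(x_j)<0$ then $g_j/x_j^\ell$ is. By Hensel's lemma, $g_j$ is an $\ell$-th power in $K_\nu$. Since $Y$ has a $K$-point, (i) shows that $\alpha$ dies in $K_\nu$. Hence $\alpha_K$ is unramified by (b).

To find its order, consider the fields of Puiseux series
\[
P = \bigcup_{r \geq 1} \cplx((s^{1/r})) \quad \subset \quad \Omega = \bigcup_{r \geq 1} k((s^{1/r})).
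\]
The symbol $(x_1,\ldots,x_n)$ has order $\ell$ over $k$, hence over $\Omega$ by (c) and passage to the limit. The field $P$ is algebraically closed and has the same cardinality as $\cplx$. Matching transcendence bases over ${\mathbb Q}$ therefore gives an isomorphism $\cplx \to P$ that sends $t$ to $s^{-1}$. The $x_j \in \Omega$ are algebraically independent over $P$, as one sees by comparing coefficients of powers of $s$. So this isomorphism extends to an embedding $\iota: k \to \Omega$ with $\iota(x_j) = x_j$ for all $j$. By Hensel's lemma,
\[
\iota(g_j/x_j) = s^{-1}\bigl(1 + s\,(x_j^{-1} + x_j^{\ell-1})\bigr)
\]
is an $\ell$-th power in $\Omega$. Regard $\Omega$ as an extension of $k$ through $\iota$. By (ii), the extension $\Omega(Y)$ of $K$ is purely transcendental over $\Omega$. The image of $\alpha_K$ in its cohomology is $(x_1,\ldots,x_n)$, which has order $\ell$ by (c). Thus $\alpha_K$ has order $\ell$.
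\end{proof}

\subsubsection*{A construction}
Take $\ell = 2$. For $1 \leq j \leq n$, let $Y_j \subset {\mathbb P}^{2^n-1}_k$ be the smooth quadric defined by
\[
q_j = \langle 1 + t x_j + x_j^2 \rangle \perp \varphi'.
\]

\begin{thm}
\label{thm:main}
Let $X$ be a smooth projective model over $\cplx$ of $k(Y_1 \times \cdots \times Y_n)$. Then $X$ is unirational, $H^i_{ur}(X,\mu_m^{\otimes i}) = 0$ for all $0<i<n$ and all $m \geq 2$, and $H^n_{ur}(X,\mu_2^{\otimes n}) \cong \Z/2$, generated by $\alpha$. The variety $X$ is neither stably rational nor $\aone$-connected.
\end{thm}

\begin{proof}
Theorem \ref{thm:vanishing} applies to $Y = Y_1 \times \cdots \times Y_n$. In view of (d), it remains to check the hypotheses of Proposition \ref{prop:criterion}. If $Y(E) \neq \emptyset$ and $g_j$ is a square in $E$, then $\varphi_E \cong (q_j)_E$ is isotropic, so $\alpha_E = 0$ by (f). If every $g_j/x_j$ is a square in $E$, then the subform $\langle g_j,-x_j \rangle$ of each $q_j$ is isotropic over $E$, so $Y_E$ is rational by (e).
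\end{proof}

\subsubsection*{Classes of arbitrary order}
Let $\ell \geq 2$ be arbitrary again. For $a,b \in k^*$, write $S(a,b)$ for the Severi-Brauer variety of the cyclic algebra of degree $\ell$ attached to $a$ and $b$. It has a point over $E$ if and only if $(a,b) = 0$ in $H^2(E,\mu_\ell^{\otimes 2})$, and in that case $S(a,b)_E \cong {\mathbb P}^{\ell-1}_E$ \cite[\S 4.7 and Chapter 5]{GS}. Put $x_{n+1} = x_1$.

\begin{thm}
\label{thm:ell}
Let $Y = \prod_{j=1}^n S(g_j/x_j,\,x_{j+1})$, and let $X$ be a smooth projective model of $k(Y)$ over $\cplx$. Then $X$ is unirational of dimension $n\ell$, and $\alpha$ defines an element of order $\ell$ in $H^n_{ur}(X,\mu_\ell^{\otimes n})$. The variety $X$ is neither stably rational nor $\aone$-connected.
\end{thm}

\begin{proof}
Over $\cplx(x_1^{1/\ell},\ldots,x_n^{1/\ell})$, the variety $Y$ is a product of $n$ copies of ${\mathbb P}^{\ell-1}$. Hence $X$ is unirational of dimension $n + n(\ell-1)$. The variety $Y$ is also such a product over any field in which all the $g_j/x_j$ are $\ell$-th powers, which gives hypothesis (ii) of Proposition \ref{prop:criterion}. For (i), suppose that $Y(E) \neq \emptyset$ and that $g_j$ is an $\ell$-th power in $E$. Over $E$ we then have $(x_j,x_{j+1}) = -(g_j/x_j,x_{j+1}) = 0$. Since $\alpha$ is a multiple of $(x_j,x_{j+1})$ under cup product, $\alpha_E = 0$. The proposition and (d) give the result.
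\end{proof}

Like \cite[Theorem 3]{Asok}, this theorem makes no claim about degrees below $n$. Our method would need a substitute for $Q$ that makes the function field rational while remaining injective on cohomology in those degrees.

\begin{question}
For the variety $X$ of Theorem \ref{thm:ell}, is $H^i_{ur}(X,\mu_\ell^{\otimes i}) = 0$ for all $0<i<n$?
\end{question}

\end{document}
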